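# Generic stability for cooperative gradient flows in infinite volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the gradient flow of a finite-range ferromagnetic energy on $\mathbb Z^d$, possibly with quenched disorder, started from i.i.d. initial values. In finite volume, almost every trajectory of such a flow approaches stable equilibria. We prove the corresponding statement in infinite volume, in every dimension and for every initial law other than a point mass, including Bernoulli laws: outside a set of times of density zero, the solution is locally close to a linearly stable equilibrium. If the initial law has a bounded density, the expected time up to $T$ during which a given box has an unstable mode of given strength is $O(\log^2T)$. For scalar reaction–diffusion equations on $\mathbb R^d$ with an arbitrary nonlinearity, the same argument shows that the solution is locally close to a stable constant at most times.

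*MSC:* 37L60, 37C65, 35K57, 60K35.
*Keywords:* monotone dynamical systems, extended gradient systems, random initial data, generic stability.

## 1. Introduction

Since the work of Hirsch [9, 10] and Matano [15], it has been known that in strongly order-preserving dynamical systems with compact orbits, unstable equilibria attract only exceptional initial data. This principle was later sharpened to generic convergence [16, 17] and given a measure-theoretic form [5]. It applies in particular to the gradient flow of a ferromagnetic energy on a finite graph.

These theorems concern a system of fixed size, and say nothing about how the time needed to leave the unstable equilibria depends on that size. In infinite volume, a trajectory need not converge at all, since domain walls may keep arriving from far away [4]. Gallay and Slijepčević [6, 7] showed that in low dimensions it still spends most of its time near the set of equilibria. Their results leave open which equilibria are seen. Energy considerations cannot decide this. A fixed region could be carried, again and again, very close to an unstable pattern, and stay there for longer and longer periods at almost no cost in dissipation.

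We show that this does not happen when the initial values are independent. Our main result, Theorem 1.2, is an infinite-volume version of the generic stability principle for gradient flows. It requires no non-degeneracy of the equilibria and no information about their structure.

### 1.1 Model and results

A configuration is an element $u$ of $[0,1]^{\mathbb Z^d}$. We write $Q_n:=\{-n,\dots,n\}^d$ and denote the origin by $o$. The model is specified by:

- a range $r\in\mathbb N$ and a constant $K\ge1$;
- a stationary random field $(\Phi_x)_{x\in\mathbb Z^d}$ of $C^3$ functions on $[0,1]^{Q_r}$, whose derivatives of order $0,\dots,3$ are bounded by $K$. We call these the *local energies*, and abbreviate $\Phi_x(u):=\Phi_x((u_{x+z})_{z\in Q_r})$;
- a probability measure $\mu$ on $[0,1]$, called the *initial law*.

The field $\Phi$ may be deterministic. The force at $x$ is
$$F_x(u):=-\sum_{y}\frac{\partial\Phi_y}{\partial u_x}(u).$$
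Writing $\partial_y$ for $\partial/\partial u_y$, we assume that the system is *cooperative*:
$$\partial_yF_x\ge0\ \text{ for }y\ne x,\qquad \partial_yF_x\ge1/K\ \text{ if $y$ is a nearest neighbor of }x.\tag{1}$$
We also assume that the constant configurations $\underline0$ and $\underline1$ are barriers:
$$F_x(\underline0)\ge0\ge F_x(\underline1)\quad\text{for all }x.\tag{2}$$

Let $\xi=(\xi_x)$ be i.i.d. with law $\mu$ and independent of $\Phi$. We study the solution of
$$\dot u_x(t)=F_x(u(t)),\qquad u(0)=\xi.\tag{3}$$

The basic example is
$$\dot u_x=\kappa\sum_{y\sim x}(u_y-u_x)-V_x'(u_x),\qquad \kappa>0,\quad V_x'(0)\le0\le V_x'(1).\tag{4}$$
After an affine change of variable, this covers the lattice Allen–Cahn equation, the Frenkel–Kontorova model with bounded data, and the $\varphi^4$ model in a bounded random field.

**Proposition 1.1.** *Equation (3) has a unique solution with values in $[0,1]^{\mathbb Z^d}$. The dissipation $\mathscr D(t):=\mathbb E[\dot u_o(t)^2]$ satisfies $\int_0^\infty\mathscr D(t)\,dt\le2K$.*

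This is standard, and we include the proof in Section 1.5. It shows that $u(t)$ is locally close to an equilibrium at most times.

*Local instability.* For $\ell\in\mathbb N$, let
$$\Lambda_\ell(u):=\text{largest eigenvalue of the symmetric matrix }(\partial_yF_x(u))_{x,y\in Q_\ell}.$$
An equilibrium $u$ is *linearly stable* if $\Lambda_\ell(u)\le0$ for every $\ell$. Equivalently, the Hessian of the energy at $u$ is a non-negative operator on $\ell^2(\mathbb Z^d)$.

**Theorem 1.2.** *Assume (1) and (2).*

*(a) If $\mu$ is not a point mass, then for all $\ell\in\mathbb N$ and $\varepsilon>0$,*
$$\frac1T\int_0^T\mathbb P\big(\Lambda_\ell(u(t))>\varepsilon\big)\,dt\xrightarrow{T\to\infty}0.$$
*Consequently, there is a set of times of density one along which, for all $x$ and $\ell$, both $F_x(u(t))$ and $\max(\Lambda_\ell(u(t)),0)$ tend to zero in probability.*

*(b) If $\mu$ has a bounded density, there is $C=C(d,r,K,\mu)$ such that, for all $\ell\in\mathbb N$, $\varepsilon\in(0,1]$ and $T\ge2$,*
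$$\int_0^T\mathbb P\big(\Lambda_\ell(u(t))>\varepsilon\big)\,dt\le C\,\varepsilon^{-4}\,\ell^d\,(\ell+\log T)^2.$$

*Reaction–diffusion equations.* Let $f\in C^2([0,1])$ satisfy $f(0)\ge0\ge f(1)$, and let $u$ be the bounded solution of
$$\partial_tu=\Delta u+f(u)\ \text{ on }\mathbb R^d,\qquad u(x,0)=\xi_{\lfloor x\rfloor}.\tag{5}$$
In this case we can identify the limits. Define
$$\mathscr Z:=\{z\in[0,1]:f(z)=0,\ f'(z)\le0\}.$$

**Theorem 1.3.** *If $\mu$ is not a point mass, there is a set of times of density one along which, for every $\ell$,*
$$\inf_{z\in\mathscr Z}\ \sup_{|x|\le\ell}|u(x,t)-z|\longrightarrow0\quad\text{in probability.}$$

The reasoning behind both theorems is as follows.

- We raise the initial data on a sparse set of sites, in a way that is statistically undetectable.
- The raised solution dominates small time shifts of the original one. Therefore the gap between the two cannot be extremely small in a region that has just moved. If that region then rests in an unstable position, the gap grows to order one.
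- Two ordered solutions with almost the same law are unlikely to be far apart. So the region must leave the unstable position quickly, and quick moves cost dissipation, of which only a finite amount is available.

**Remark 1.4** (Atomic laws). Part (a) has no counterpart on a fixed finite graph. If $\mu$ has an atom at an unstable constant equilibrium, a finite system stays at that equilibrium with positive probability.

**Remark 1.5** (Independence). Stationarity and ergodicity of the data would not suffice. In (4), take $V_x=V$ symmetric about $1/2$, with $V''(1/2)<0$, and take $\kappa$ large. The randomly shifted checkerboard with values $1/4$ and $3/4$ then converges to the unstable equilibrium $u\equiv1/2$.

**Remark 1.6** (Growing boxes). In part (b) one may take $\ell$ and $1/\varepsilon$ of order $T^{1/(d+7)}$. Thus at most times up to $T$, with high probability, a box of polynomial size has only polynomially weak unstable modes.

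### 1.2 Discussion

The closest results in infinite volume are those of [6, 7] mentioned above. They hold for all bounded initial data and therefore cannot distinguish stable from unstable equilibria. The need for some genericity assumption in problems of this kind was also stressed by Kohn and Otto [12] in connection with coarsening. We do not know of an earlier result that gives stability of the limits for a general class of extended systems with random data.

For finite-dimensional gradient flows, the stable manifold theorem shows that strict saddles are avoided almost surely, even without (1); see [13] for gradient descent. However, Du et al. [3] showed that escaping the saddles can take a time exponential in the dimension. Theorem 1.2(b) shows that under (1) the time lost near saddles has a local bound that does not involve the volume.

Several ingredients of our proof have precedents.

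- The comparison of a solution with its time shifts underlies the classical proofs that periodic orbits of monotone flows are unstable [9, 10].
- The use of a coupling with small total variation distance to obtain anti-concentration follows Chatterjee [2].
- The count that determines how sparse the perturbation must be is of Imry–Ma type [11].
- The test functions in Lemma 6.1 are those of Casten and Holland [1] and Matano [14].

The step that makes these ideas work in infinite volume is Lemma 4.1. It bounds the gap from below at the arrival time, regardless of how long the region previously spent in strongly stable states.

We leave the following questions open.

(a) Can the exceptional set of times be removed?

(b) Is there a polynomial rate for atomic laws? Our argument is borderline in this case; see Remark 2.4.

(c) What happens for cooperative systems without an energy? We use the gradient structure only through Proposition 1.1.

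### 1.3 Organization of paper

Section 2 proves Theorem 1.2 from two propositions, one deterministic and one probabilistic. Section 3 collects facts about cooperative systems. The two propositions are proved in Sections 4 and 5. Section 6 treats the reaction–diffusion equation.

### 1.4 Notation

We let $\mathbb N=\{1,2,\dots\}$. On $\mathbb Z^d$, $|x|_1$ and $|x|_\infty$ are the usual norms, and $x\sim y$ means $|x-y|_1=1$. Configurations are ordered coordinatewise.

Given $\ell$, we put $B:=Q_\ell$ and $B^+:=Q_{\ell+2r}$. For $x\in B$, the force $F_x$ depends only on the coordinates in $B^+$.

A *solution* is any solution of $\dot u=F(u)$ in $[0,1]^{\mathbb Z^d}$, whatever its initial condition. All solutions use the same $\Phi$. Unless stated otherwise, constants $c,C$ depend only on $d,r,K$, and they may change from line to line.

### 1.5 Existence and dissipation

*Proof of Proposition 1.1.* Extend $F$ to $\ell^\infty(\mathbb Z^d)$ by first projecting each coordinate onto $[0,1]$. The extension is bounded and Lipschitz, so it has a unique global flow. By (1) and (2), we have $F_x\le0$ when $u_x\ge1$ and $F_x\ge0$ when $u_x\le0$. Hence $[0,1]^{\mathbb Z^d}$ is invariant.

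The pair $(\Phi,u(t))$ is stationary in space, so
$$\frac d{dt}\mathbb E[\Phi_o(u(t))]=\sum_{x\in Q_r}\mathbb E[\partial_x\Phi_o\cdot\dot u_x]=\sum_{x\in Q_r}\mathbb E[\partial_o\Phi_{-x}\cdot\dot u_o]=-\mathscr D(t).$$
The bound follows from $|\Phi_o|\le K$. ∎

## 2. Convergence to stable equilibria

### 2.1 Separated initial conditions

Let $R\in\mathbb N$ and $\gamma\in(0,1]$. For $A\subseteq\mathbb Z^d$, we call $\zeta,\zeta'\in[0,1]^A$ *$(R,\gamma)$-separated* if $\zeta\le\zeta'$ and, for every $x\in A$, there is $y\in A$ with
$$|x-y|_1\le R\quad\text{and}\quad\zeta'_y-\zeta_y\ge\gamma.$$

The first proposition says that if the lower of two separated solutions rests near an unstable configuration, then the two move apart. The waiting time depends only logarithmically on the time $t$ at which the rest begins.

**Proposition 2.1.** *There are $c_1\in(0,1)$ and $C_1\ge4/c_1$ with the following property. Let $\ell\in\mathbb N$, $\varepsilon\in(0,1]$ and $\delta:=c_1\varepsilon$, and let $\bar u$ be a configuration with $\Lambda_\ell(\bar u)>\varepsilon$. Let $v,v'$ be solutions whose initial conditions are $(R,\gamma)$-separated on $\mathbb Z^d$. Assume that*
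$$t\ge R,\qquad\tau\ge C_1\varepsilon^{-1}\big(R+\ell+\log(t/\gamma)\big),$$
*and that*
$$|v_x(s)-\bar u_x|\le\delta/2\quad\text{for all }x\in B^+,\ s\in[t,t+\tau].\tag{6}$$
*Then $\max_{x\in B}\big(v'_x(t+\tau)-v_x(t+\tau)\big)\ge\delta$.*

The second proposition provides separated pairs with nearly equal laws. An *$(R,\gamma)$-lift on $Q_N$* is a random element $\xi'$ of $[0,1]^{Q_N}$ such that $\xi'\ge\xi$ on $Q_N$ and $(\xi,\xi')$ is independent of $\Phi$. Its *cost* is
$$\alpha:=d_{\mathrm{TV}}\big(\mathrm{Law}(\xi'),\mu^{\otimes Q_N}\big)+\mathbb P\big(\xi,\xi'\text{ are not $(R,\gamma)$-separated on }Q_N\big).$$

**Proposition 2.2.**

*(a) If $\mu$ is not a point mass, there are $\gamma,C>0$, depending on $d$ and $\mu$, such that for all integers $1\le L\le N$ there is a $(2dL,\gamma)$-lift on $Q_N$ with cost at most $C(N/L^2)^{d/2}$.*

*(b) If $\mu$ has a density bounded by $M$, then for every $h\in(0,1)$ there is a $(1,h/M)$-lift on $Q_N$ with cost at most $2h|Q_N|$.*

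### 2.2 Instability forces dissipation

**Lemma 2.3.** *There is $C_2\ge1$ such that the following holds. Let $S\ge2$ and $N:=\lceil C_2S\rceil$, and suppose that there is an $(R,\gamma)$-lift on $Q_N$ with cost $\alpha$. Let $\ell\in\mathbb N$ and $\varepsilon\in(0,1]$, and assume that*
$$\tau:=C_1\varepsilon^{-1}\big(R+\ell+\log(S/\gamma)\big)\le S.$$
*Then, for all $t\in[R,S]$,*
$$\mathbb P\big(\Lambda_\ell(u(t))>\varepsilon\big)\le C\ell^d\left(\frac{\tau}{\varepsilon^2}\int_t^{t+\tau}\mathscr D(s)\,ds+\frac{\alpha+e^{-S}}{\varepsilon}\right).\tag{7}$$

*Proof.* Note that $\ell\le\tau\le S$. By Lemma 3.1(c) below, we can choose $C_2$ so that any two solutions that agree initially on $Q_N$ differ by at most $e^{-S}$ on $B^+\times[0,2S]$. Moreover,
$$e^{-S}\le1/\tau\le\varepsilon/C_1\le\delta/4.$$

Let $v$ be the solution started from $\xi$ on $Q_N$ and from $0$ elsewhere. Let $v'$ be the solution started from $\xi'$ on $Q_N$ and from $1$ elsewhere. Then $v\le v'$ by Lemma 3.1(a). Define the bad events
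$$\begin{aligned}\Xi_1&:=\{\xi,\xi'\text{ are not $(R,\gamma)$-separated on }Q_N\},\\ \Xi_2&:=\{|u_x(s)-u_x(t)|>\delta/4\text{ for some }x\in B^+,\ s\in[t,t+\tau]\},\\ \Xi_3&:=\{v'_x(t+\tau)-v_x(t+\tau)\ge\delta\text{ for some }x\in B\}.\end{aligned}$$
Outside $\Xi_1$, the initial conditions of $v$ and $v'$ are $(R,\gamma)$-separated on $\mathbb Z^d$. Outside $\Xi_2$, condition (6) holds with $\bar u=u(t)$. Proposition 2.1 therefore gives
$$\{\Lambda_\ell(u(t))>\varepsilon\}\subseteq\Xi_1\cup\Xi_2\cup\Xi_3.$$

We have $\mathbb P(\Xi_1)\le\alpha$. By the Cauchy–Schwarz and Markov inequalities and stationarity,
$$\mathbb P(\Xi_2)\le16\,\delta^{-2}\,|B^+|\,\tau\int_t^{t+\tau}\mathscr D(s)\,ds.$$

For $\Xi_3$, fix $x\in B$ and write $v_x(t+\tau)=g(\Phi,\xi|_{Q_N})$, where $g$ takes values in $[0,1]$. By the choice of $C_2$, we have $v'_x(t+\tau)\le g(\Phi,\xi')+e^{-S}$. Hence
$$\mathbb E[v'_x(t+\tau)-v_x(t+\tau)]\le\alpha+e^{-S}.$$
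The difference is non-negative, so $\mathbb P(\Xi_3)\le|B|(\alpha+e^{-S})/\delta$. Adding the three bounds gives (7). ∎

### 2.3 Integration over time

*Proof of Theorem 1.2, part (a).* We may assume $\varepsilon\le1$. In this proof, constants may also depend on $\ell$, $\varepsilon$ and $\mu$.

Fix $A\ge1$. For large $S$, use the lift of Proposition 2.2(a) with $N=\lceil C_2S\rceil$ and $L:=\lceil A\sqrt S\rceil$. Then
$$\alpha\le CA^{-d},\qquad R\le S/2,\qquad\tau\le CA\sqrt S\le S.$$
Integrating (7) over $t\in[S/2,S]$, we get
$$\frac1S\int_{S/2}^S\mathbb P\big(\Lambda_\ell(u(t))>\varepsilon\big)\,dt\le CA^2\int_{S/2}^\infty\mathscr D(s)\,ds+CA^{-d}+Ce^{-S}.$$
Let $S\to\infty$, using Proposition 1.1, and then let $A\to\infty$. This shows that the left-hand side tends to zero. Summing over dyadic intervals proves the first assertion.

For the second assertion, consider the bounded function
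$$\mathscr D(t)+\sum_{\ell\ge1}2^{-\ell}\,\mathbb E[\max(\Lambda_\ell(u(t)),0)].$$
Its time averages tend to zero, so it tends to zero along a set of density one. ∎

*Proof of Theorem 1.2, part (b).* Here constants may also depend on $\mu$. The claim is trivial unless its right-hand side is less than $T$. We may therefore assume that $\varepsilon^{-1}\le T$, that $\ell^d\le T$, and that $\varepsilon^{-1}(\ell+\log T)\le cT$ for a constant $c$ as small as we wish.

Take $S=T$, and use the lift of Proposition 2.2(b) with $h=T^{-d-3}$. Then
$$R=1,\qquad\alpha\le CT^{-3},\qquad\tau\le C\varepsilon^{-1}(\ell+\log T)\le T.$$
Integrating (7) over $[1,T]$ gives
$$\int_0^T\mathbb P\big(\Lambda_\ell(u(t))>\varepsilon\big)\,dt\le1+C\ell^d\varepsilon^{-2}\tau^2\int_0^\infty\mathscr D(s)\,ds+CT^3(T^{-3}+e^{-T}).$$
Proposition 1.1 completes the proof. ∎

**Remark 2.4** (Two square roots). For an atomic law, our lift is undetectable only if the spacing of the raised sites is at least of order $\sqrt S$. The escape time is then also of order $\sqrt S$. On the other hand, finite dissipation guarantees that at most times of order $S$, the solution rests for much longer than $\sqrt S$. These exponents coincide in every dimension. The proof succeeds only because the tail $\int_{S/2}^\infty\mathscr D$ vanishes.

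## 3. Preliminaries on cooperative systems

**Lemma 3.1.** *Let $v,v'$ be solutions, and let $w:=v'-v$.*

*(a) If $w(s)\ge0$, then $w(s')\ge0$ for all $s'\ge s$.*

*(b) If $w(s)\ge0$, $n\in\mathbb N$ and $|x-y|_1\le n$, then $w_y(s+n)\ge e^{-Cn}w_x(s)$.*

*(c) If $w(0)=0$ on $Q_N$, then $|w_x(s)|\le\exp\{Cs+|x|_\infty-N\}$.*

*Proof.* We have $\dot w_x=\sum_ya_{xy}(s)w_y$, where
$$a_{xy}:=\int_0^1\partial_yF_x(v+\theta w)\,d\theta.$$
These coefficients are bounded by a constant $C_0$, vanish for $|x-y|_\infty>2r$, and satisfy the inequalities in (1). Thus $\tilde w(s):=e^{C_0s}w(s)$ solves a linear equation with bounded non-negative coefficients. Picard iteration gives (a).

If $w(s)\ge0$, each coordinate of $\tilde w$ is non-decreasing after time $s$, and $\frac d{ds}\tilde w_y\ge\tilde w_x/K$ for $x\sim y$. So $w_y(s+1)\ge K^{-1}e^{-C_0}w_x(s)$ whenever $|x-y|_1\le1$. Iterating gives (b).

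For (c), apply Gronwall's inequality to $\sup_xe^{-|x|_\infty}|w_x(s)|$, which is initially at most $e^{-N}$. ∎

**Lemma 3.2.** *There is $c_1\in(0,1)$ such that the following holds. Let $\varepsilon\in(0,1]$ and $\delta:=c_1\varepsilon$, and assume that $\Lambda_\ell(\bar u)>\varepsilon$. Then there is $\varphi:\mathbb Z^d\to[0,1]$, positive on $B$, zero outside $B$ and with maximum $1$, such that*
$$F_x(u+m\varphi)-F_x(u)\ge\tfrac\varepsilon2\,m\,\varphi_x\quad\text{for all }x\in B,$$
*whenever $0\le m\le\delta$, $|u-\bar u|\le\delta$ on $B^+$, and both $u$ and $u+m\varphi$ are configurations.*

*Proof.* By (1), the matrix $a_{xy}:=\partial_yF_x(\bar u)$, $x,y\in B$, is irreducible with non-negative off-diagonal entries. Let $\varphi$ be its Perron eigenvector, normalized to have maximum $1$ and extended by zero. For neighbors $x,y\in B$,
$$\frac{\varphi_y}K\le\sum_{z\in B\setminus\{x\}}a_{xz}\varphi_z=(\Lambda_\ell(\bar u)-a_{xx})\,\varphi_x\le C\varphi_x.$$
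Chaining this inequality along paths in $B$, we obtain
$$\sum_{y:\,|y-x|_\infty\le2r}\varphi_y\le C\varphi_x\quad\text{for all }x\in B,$$
with $C$ independent of $\ell$. The second derivatives of $F_x$ are bounded, so
$$F_x(u+m\varphi)-F_x(u)=m\int_0^1\sum_y\partial_yF_x(u+\theta m\varphi)\,\varphi_y\,d\theta\ge m\,(\Lambda_\ell(\bar u)-C\delta)\,\varphi_x.$$
It remains to choose $c_1$ small. ∎

## 4. Escape from an unstable configuration

In this section we prove Proposition 2.1, with the constant $c_1$ of Lemma 3.2. We work under the assumptions of the proposition and write $w:=v'-v\ge0$. Define the *arrival time*
$$t_0:=\min\big\{s\in[R,t]:\ |v_x(s')-\bar u_x|\le\delta\text{ for all }x\in B^+,\ s'\in[s,t]\big\}.$$
By (6), the solution $v$ stays within $\delta$ of $\bar u$ on $B^+$ during all of $[t_0,t+\tau]$.

### 4.1 Stage 1: The gap after arrival

Lemma 3.1(b) alone gives a lower bound on $w(t_0)$ that is exponentially small in $t_0$. The next lemma replaces this exponential by $1/t$.

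**Lemma 4.1.** *There are $t_1\in[t_0,t]$ and $x\in B^+$ such that*
$$w_x(t_1)\ge\frac{\delta\gamma}{t}\,e^{-CR}.$$

*Proof.* By separation and Lemma 3.1(b), we have $w_x(R)\ge\gamma e^{-CR}$ for every $x\in\mathbb Z^d$. This proves the lemma if $t_0=R$, so assume that $t_0>R$.

All forces are bounded. Hence, for some $\eta=\gamma e^{-C'R}\le1/2$,
$$v(R+h)\le v'(R)\quad\text{for all }|h|\le\eta.$$
The equation is autonomous, so $v(\cdot+h)$ is also a solution. Lemma 3.1(a) gives $v(s+h)\le v'(s)$ for all $s\ge R$ and $|h|\le\eta$. Using this with both signs of $h$, we obtain
$$|v_x(s')-v_x(s)|\le\max(w_x(s),w_x(s'))\quad\text{whenever }s,s'\ge R,\ |s-s'|\le\eta.\tag{8}$$

Since $t_0>R$, there is $x\in B^+$ with $|v_x(t_0)-\bar u_x|=\delta$. By (6), it follows that $|v_x(t)-v_x(t_0)|\ge\delta/2$.

Divide $[t_0,t]$ into at most $2t/\eta$ intervals of length at most $\eta$. Across one of them, $v_x$ changes by at least $\delta\eta/(4t)$. By (8), $w_x$ is at least $\delta\eta/(4t)$ at one endpoint of that interval. ∎

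### 4.2 Stage 2: Amplification

*Proof of Proposition 2.1.* Let $t_2:=t_1+2d(\ell+2r)$, so that $t_0\le t_2\le t+C\ell$. If $C_1$ is large, then $t_2\le t+\tau$. With $\varphi$ as in Lemma 3.2, define
$$m(s):=\min_{x\in B}\frac{w_x(s)}{\varphi_x}.$$
Lemma 4.1 and Lemma 3.1(b) give
$$m(t_2)\ge\frac{\delta\gamma}t\,e^{-C(R+\ell)}.\tag{9}$$

The function $m$ is Lipschitz. Let $s\in(t_2,t+\tau)$ be a point where it is differentiable and $m(s)\le\delta$, and let $x\in B$ attain the minimum. Then $w(s)\ge m(s)\varphi$ on $\mathbb Z^d$, with equality at $x$. By (1) and Lemma 3.2,
$$\dot m(s)\,\varphi_x=F_x(v+w)-F_x(v)\ge F_x(v+m\varphi)-F_x(v)\ge\tfrac\varepsilon2\,m(s)\,\varphi_x.$$
It follows that
$$m(t+\tau)\ge\min\big(\delta,\ m(t_2)\,e^{\varepsilon(t+\tau-t_2)/2}\big).$$
By (9) and the assumption on $\tau$, the right-hand side equals $\delta$ if $C_1$ is large enough. Since $\max\varphi=1$, the proposition follows. ∎

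## 5. Construction of the lifts

*Proof of Proposition 2.2, part (a).* Choose $a<b$ such that $\mu([0,a])>0$ and $\mu([b,1])>0$, and let $\gamma:=b-a$. For some $q\in(0,1/2)$ we can write
$$\mu=q\mu_-+q\mu_++(1-2q)\mu_0,$$
where $\mu_-$ is supported on $[0,a]$ and $\mu_+$ on $[b,1]$. We generate $\xi$ by first giving the sites independent labels $-,+,0$ with probabilities $q,q,1-2q$. Each value is then sampled from the measure indicated by its label.

Partition $Q_N$ into rectangular blocks whose side lengths lie in $[L,2L)$. There are at most $(3N/L)^d$ blocks. Independently in each block that contains a site labelled $-$, choose one such site uniformly, change its label to $+$, and resample its value from $\mu_+$. This defines $\xi'\ge\xi$.

The cost is always at most $2$, so we may assume $N\le L^2$. The pair is $(2dL,\gamma)$-separated unless some block has no label $-$. That event has probability at most
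$$(3N/L)^d(1-q)^{L^d}\le C(N/L^2)^d.$$

To bound the total variation distance, consider a block with $n$ sites, and a labelling of it with $n_+$ labels $+$ and $n_-$ labels $-$. This labelling can be produced by a change from exactly $n_+$ others. Each of them has the same probability as the given one, and the required change is selected with probability $1/(n_-+1)$. The new labels thus have density
$$\rho=\frac{n_+}{n_-+1}+\mathbb 1\{n_-=0\}$$
with respect to the law of the old labels.

On the event $\{n_-\ge qn/2\}$ we have $|\rho-1|\le2|n_+-n_--1|/(qn)$. The complementary event has probability at most $e^{-cn}$, and $\rho\le n+1$ always. Since $\mathbb E[(n_+-n_-)^2]\le n$, we get
$$\mathbb E[(\rho-1)^2]\le C/n\le CL^{-d}.$$

The blocks are independent, and the conditional law of the values given the labels is unchanged. By the Cauchy–Schwarz inequality, the total variation distance is at most
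$$\Big((1+CL^{-d})^{(3N/L)^d}-1\Big)^{1/2}\le C(N/L^2)^{d/2}.\qquad∎$$

*Proof of Proposition 2.2, part (b).* Let $G$ be the distribution function of $\mu$. Write $\xi_x=G^{-1}(U_x)$, where the $U_x$ are i.i.d. uniform on $[0,1]$, and set
$$\xi'_x:=G^{-1}(\min(U_x+h,1)).$$
The law of each coordinate changes by at most $h$ in total variation. Since $G$ is $M$-Lipschitz, we have $\xi'_x-\xi_x\ge h/M$ unless $U_x>1-h$. Summing over $Q_N$ bounds each of the two terms of the cost by $h|Q_N|$. ∎

## 6. The reaction–diffusion equation

Throughout this section, $u$ solves (5). We extend $f$ to a function on $\mathbb R$ with $C^2$ norm at most $K$. By parabolic regularity, solutions with values in $[0,1]$ have uniformly bounded time derivative and spatial derivatives up to order three at times $t\ge1/2$.

For a random field $g$ that is stationary under $\mathbb Z^d$, write $\langle g\rangle:=\mathbb E\int_{[0,1]^d}g$. The divergence of a bounded stationary $C^1$ vector field has mean zero, so we may integrate by parts inside $\langle\cdot\rangle$. Differentiating the mean energy $\langle\frac12|\nabla u|^2-\int_0^uf\rangle$ in time then gives
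$$\int_1^\infty\mathscr D(t)\,dt<\infty,\qquad\text{where now }\mathscr D(t):=\langle(\partial_tu)^2\rangle.\tag{10}$$

### 6.1 Stability of the limits

Let $B$ now denote the Euclidean ball of radius $\ell$ centered at the origin. Let $\Lambda_\ell(u)$ be the largest Dirichlet eigenvalue of $\Delta+f'(u)$ in $B$. We claim that, for fixed $\ell$ and $\varepsilon>0$,
$$\frac1T\int_1^T\mathbb P\big(\Lambda_\ell(u(\cdot,t))>\varepsilon\big)\,dt\xrightarrow{T\to\infty}0.\tag{11}$$
We go through the steps of the lattice proof, allowing constants to depend on $d,K,\ell,\varepsilon$. Set $\delta:=\min(1,\varepsilon/(4K))$.

*Linear bounds.* The difference $w=v'-v$ of two solutions satisfies $\partial_sw=\Delta w+aw$ with $|a|\le K$. Writing $P_s=e^{s\Delta}$, we have
$$|w(s)|\le e^{Ks}P_s|w(0)|,\qquad\text{and}\qquad w(s+s')\ge e^{-Ks'}P_{s'}w(s)\ \text{ if }w\ge0.\tag{12}$$
By the first bound and the Gaussian tail of $P_s$, two solutions whose data agree on the unit cubes indexed by $Q_{\lceil C_2S\rceil}$ differ by at most $e^{-S}$ on $B\times[0,2S]$, if $C_2$ is large. By the second bound, $(R,\gamma)$-separated data satisfy $w(\cdot,R)\ge\gamma e^{-CR}$ everywhere. Since $\partial_sv$ is bounded, (8) holds at every $x\in\mathbb R^d$, with $\eta=\gamma e^{-C'R}$.

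*Stage 1.* Let $\bar u=u(\cdot,t)$ for some $t\ge R$. Suppose that $\Lambda_\ell(\bar u)>\varepsilon$ and that $|v-\bar u|\le\delta/2$ on $B\times[t,t+\tau]$. Define $t_0$ as in Section 4, with $B$ in place of $B^+$.

If $t_0>R$, then $\sup_B|v(\cdot,t)-v(\cdot,t_0)|\ge\delta/2$. The gradient bound turns this into $\int_B|v(\cdot,t)-v(\cdot,t_0)|\ge c$. Subdividing $[t_0,t]$ and integrating (8) over $B$, we find $t_1\in[t_0,t]$ with
$$\int_Bw(\cdot,t_1)\ge c\eta/t.$$
If $t_0=R$, the same holds with $t_1=R$. By (12), in both cases $w(\cdot,t_1+1)\ge m_0:=c'\eta/t$ on $B$.

*Stage 2.* Let $\varphi\ge0$ be the principal eigenfunction associated with $\Lambda_\ell(\bar u)$, with maximum $1$. For $s\in[t_1+1,t+\tau]$, put
$$m(s):=\min\big(\delta,\ m_0e^{\varepsilon(s-t_1-1)/2}\big).$$
On $B$ we have
$$\Delta(m\varphi)+f(v+m\varphi)-f(v)\ge(\Lambda_\ell(\bar u)-2K\delta)\,m\varphi\ge\tfrac\varepsilon2\,m\varphi\ge\partial_s(m\varphi).$$
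Thus $m\varphi$ is a subsolution of the equation satisfied by $w$. It vanishes on $\partial B$, so the comparison principle gives $w\ge m\varphi$.

The function $\Delta\varphi$ is bounded by a constant, hence so is $\nabla\varphi$, and $\int_B\varphi\ge c$. We conclude that
$$\int_Bw(\cdot,t+\tau)\ge c\quad\text{whenever}\quad\tau\ge C\big(R+\log(t/\gamma)\big).$$

*Conclusion.* Repeat the proof of Lemma 2.3 for large $S$, with $\Xi_3:=\{\int_Bw(\cdot,t+\tau)\ge c\}$. By the gradient bound and the Cauchy–Schwarz inequality, the event $\Xi_2$ implies $\tau\int_t^{t+\tau}\!\int_B(\partial_su)^2\ge c$. We obtain
$$\mathbb P\big(\Lambda_\ell(u(\cdot,t))>\varepsilon\big)\le C\tau\int_t^{t+\tau}\mathscr D(s)\,ds+C(\alpha+e^{-S}).$$
Given (10), the claim (11) now follows exactly as in the proof of Theorem 1.2(a).

### 6.2 Stationary stable solutions are constant

**Lemma 6.1.** *Let $U:\mathbb R^d\to[0,1]$ be a $\mathbb Z^d$-stationary random solution of $\Delta U+f(U)=0$. Assume that, almost surely, $\Lambda_\ell(U)\le0$ for all $\ell$. Then $U$ is almost surely a constant belonging to $\mathscr Z$.*

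*Proof.* Consider fields that are jointly stationary with $U$, uniformly bounded and uniformly Lipschitz. For two such fields, define
$$\mathscr Q(\psi_1,\psi_2):=\langle\nabla\psi_1\cdot\nabla\psi_2-f'(U)\psi_1\psi_2\rangle.$$
The stability assumption says that $\int(|\nabla\chi|^2-f'(U)\chi^2)\ge0$ for every compactly supported Lipschitz function $\chi$. Apply this to $\psi$ multiplied by a cutoff of a large cube, take expectations and divide by the volume. This gives $\mathscr Q(\psi,\psi)\ge0$.

Let $g:=\partial U/\partial x_i$, so that $\Delta g+f'(U)g=0$. Integration by parts gives
$$\mathscr Q(|g|,|g|)=\mathscr Q(g,g)=0.$$
By the Cauchy–Schwarz inequality for the non-negative form $\mathscr Q$, we get $\mathscr Q(|g|,1)=0$. That is, $\langle f'(U)|g|\rangle=0$.

By Kato's inequality, $\Delta|g|+f'(U)|g|$ is a non-negative measure. It is stationary, and its intensity is $\langle f'(U)|g|\rangle=0$, so it vanishes almost surely. Thus $|g|$ is a non-negative weak solution of a linear elliptic equation with bounded coefficients. By Harnack's inequality [8, Chapter 8], it is either identically zero or everywhere positive.

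In both cases $U$ is monotone in $x_i$. The integral of $|g|$ along any line in that direction is therefore at most $1$, and stationarity forces $\langle|g|\rangle=0$.

Hence $U$ equals a constant $z$, with $f(z)=0$. Finally, $\Lambda_\ell(U)\to f'(z)$ as $\ell\to\infty$, so $f'(z)\le0$. ∎

*Proof of Theorem 1.3.* The measures
$$\nu_T:=\frac1T\int_1^{T+1}\mathrm{Law}(u(\cdot,t))\,dt$$
are $\mathbb Z^d$-invariant and supported on a fixed compact subset of $C^2_{\mathrm{loc}}(\mathbb R^d)$. Let $\nu$ be a limit point as $T\to\infty$.

By (10), $\nu$ is supported on solutions of $\Delta U+f(U)=0$. Each set $\{\Lambda_\ell>\varepsilon\}$ is open, so it has $\nu$-measure zero by (11). Lemma 6.1 then shows that $\nu$ is supported on the constants in $\mathscr Z$.

The function
$$U\longmapsto\sum_{\ell\ge1}2^{-\ell}\inf_{z\in\mathscr Z}\ \sup_{|x|\le\ell}|U(x)-z|$$
is bounded and continuous, and it vanishes on those constants. Its integral against $\nu_T$ therefore tends to zero. Hence its expectation at $u(\cdot,t)$ tends to zero along a set of times of density one. ∎
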